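\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean curvature flow between two obstacles]{Mean curvature flow of complete graphs between two obstacles and its shadow}
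\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 35K93, 35R35}

\begin{abstract}
M.~Rupflin and O.~Schn\"urer obtained weak solutions to mean curvature flow with a one-sided obstacle by projecting a flow of complete graphs. We extend their existence theorem to two obstacles, which may move and touch, and to arbitrary continuous data with values in $[-\infty,\infty]$. There is a least and a greatest solution, and every solution is as regular as the obstacles, up to $C^{1,1}$. The least solution projects exactly onto the level set flow with obstacles, whether or not that flow fattens. We also find a sharp integral condition on the data under which this is true for every solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_0$ be the boundary of an open set $\Omega_0\subset\R^{n+1}$, and let $\PP$ be an open set disjoint from $\Sigma_0$. Then $\PP$ consists of a part $\PP^-$ inside $\Omega_0$ and a part $\PP^+$ outside. Mean curvature flow with obstacle $\PP$ asks for boundaries $\Sigma_t=\partial\Omega_t$ such that, in a weak sense,
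\begin{enumerate}
\item $\Omega_t$ contains $\PP^-$ and does not meet $\PP^+$,
\item away from the obstacles, $\Sigma_t$ moves by mean curvature,
\item an obstacle can stop $\Sigma_t$ from entering it, but not from leaving it.
\end{enumerate}

Variational solutions go back to L.~Almeida, A.~Chambolle and M.~Novaga \cite{ACN} and to E.~Spadaro \cite{Spa}. Level set solutions were constructed by G.~Mercier \cite{Mer}; see \cite{Tak,LT} for other weak formulations. G.~Mercier and M.~Novaga \cite{MN} proved existence, uniqueness and $C^{1,1}$-regularity for entire graphs between two fixed obstacles, assuming global $C^{1,1}$-bounds on the data.

Our starting point is the paper \cite{RS} of M.~Rupflin and O.~Schn\"urer, which treats the case $\PP^+=\emptyset$. Following M.~S\'aez and O.~Schn\"urer \cite{SS}, they replace $\Omega_0$ and $\PP^-$ by complete graphs over these sets. They assume that both graphs are proper and bounded above, that the first is locally Lipschitz, and that the second is fixed and locally $C^{1,1}$. Their main theorem gives a global graphical flow of class $C^{1,1}$, whose projection, or shadow, serves as the weak solution. The comparison of the shadow with the level set flow is left to later work.

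Even without obstacles, this comparison has been available only in part. It is shown in \cite{SS} that the two flows agree in a measure theoretic sense if the level set flow does not fatten. W.~Maurer \cite{Mau} extended the existence result of \cite{SS} to locally Lipschitz data with values in $[-\infty,\infty]$ and showed that shadows avoid smooth flows. He also observed that the graphical solution need not be unique.

Here we remove the restriction to one side, together with all assumptions on the data other than continuity. We prove optimal local regularity for every solution. We show that there is a least solution, and that its shadow is the open level set flow, with no assumption on fattening. Finally, all solutions have this shadow if the gap between the lifted data and their asymptotic cylinders has infinite area, in a sense made precise below. No weaker lower bound on the gap suffices.

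The estimates in \cite{RS} come from evolution equations for a penalised flow. We instead estimate the distance between a solution and its vertical translates. The obstacles then enter only through the distance to their own translates, so they never have to be differentiated.

\section{Definition of a solution}

Let $n\ge1$, $m=n+1$ and $N=n+2$. We write $S=\R^m\times[0,\infty)$ and equip $\Rb=[-\infty,\infty]$ with the metric $|\arctan a-\arctan b|$. Regularity statements about $\Rb$-valued functions, other than continuity, refer to the set where they are finite. We set
\[
\LL u=\dot u-a^{ij}(Du)u_{ij},\qquad a^{ij}(p)=\delta^{ij}-\frac{p_ip_j}{1+|p|^2},
\]
and $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$. We abbreviate $u(\cdot,t)$ by $u(t)$.

\begin{definition}[Data]\label{def:data}
The data are continuous functions $u_0\colon\R^m\to\Rb$ and $\psi^\pm\colon S\to\Rb$ with $\psi^-\le\psi^+$ and $\psi^-(0)\le u_0\le\psi^+(0)$.
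\end{definition}

\begin{definition}[Solution]\label{def:sol}
A solution is a continuous function $u\colon S\to\Rb$ with $u(0)=u_0$ and $\psi^-\le u\le\psi^+$ which, in the open set $\mathcal D=\{|u|<\infty,\ t>0\}$, satisfies
\begin{equation}\label{eq:main}
\LL u\le0\quad\text{where }u>\psi^-,\qquad \LL u\ge0\quad\text{where }u<\psi^+
\end{equation}
in the viscosity sense. Its shadow is $\Omega(u)=\{u>-\infty\}\subset S$.
\end{definition}

By continuity, the graph of the finite part of $u(t)$ is closed in $\R^N$. For $\psi^+\equiv\infty$, \eqref{eq:main} is the equation $\min\{\LL u,u-\psi^-\}=0$ of \cite{RS}. As there, we call a solution \emph{singularity resolving} if it is bounded above and all sets $\{u\ge\ell,\ t\le T\}$, $\ell\in\R$, are compact. Note that $-u$ is a solution for the data $(-u_0,-\psi^+,-\psi^-)$. We refer to this symmetry as reflection.

For higher regularity we need only a one-sided condition on each obstacle.

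\begin{definition}\label{def:semi}
Fix $\alpha\in(0,1]$. An affine function $l$ on $\R^m$ is a \emph{$\Lambda$-support} of $f$ at $(x_1,t_1)$ in a set $V$ if $l(x_1)=f(x_1,t_1)$ and
\[
f(x,t)\ge l(x)-\Lambda\big(|x-x_1|^2+t_1-t\big)^{\frac{1+\alpha}2}\quad\text{for all }(x,t)\in V\text{ with }t\le t_1 .
\]
A continuous $f\colon S\to\Rb$ is \emph{$\alpha$-semiconvex} if each point where $f$ is finite has a neighbourhood $V$ such that, for some $\Lambda$, $f$ has a $\Lambda$-support in $V$ at every point of $V$.
\end{definition}

For $\alpha=1$ this holds if locally $D^2f\ge-C$ and $\dot f\le C$ as distributions. For instance, the maximum of finitely many fixed $C^{1,1}_{\rm loc}$-obstacles is $1$-semiconvex.

\section{Main results and overview of the proof}

\begin{theorem}\label{thm1}
For all data as in Definition \ref{def:data} there are solutions $\underline u$ and $\overline u$ such that $\underline u\le u\le\overline u$ for every solution $u$. Moreover, every solution $u$ has the following properties in $\mathcal D$, where $\alpha\in(0,1]$.
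\begin{enumerate}[(i)]
\item It is smooth where $\psi^-<u<\psi^+$.
\item If $\psi^\pm$ are $C^{0,\alpha}$ in $x$, locally uniformly in space-time, then so is $u$.
\item If $\psi^-$ and $-\psi^+$ are $\alpha$-semiconvex, then $u\in C_{\rm loc}^{1,\alpha;\,0,\frac{1+\alpha}2}$, the two pairs of exponents referring to space and time.
\item Let $(x_0,t_0)\in\mathcal D$, let $u\le c$ on $Q_{2r}(x_0,t_0)\subset S$, and put $H=r+c-u(x_0,t_0)$. Suppose that $\psi^\pm$, truncated at the heights $c\pm5H$, are $L$-Lipschitz in $x$ on this cylinder. Then $u(t_0)$ is Lipschitz near $x_0$ with constant
\[
(1+L)\exp\big(C(n)H^2/r^2\big).
\]
\end{enumerate}
Statements (ii) and (iii) hold up to $t=0$ if $u_0$ is in $C^{0,\alpha}_{\rm loc}$ or $C^{1,\alpha}_{\rm loc}$, respectively.
\end{theorem}

For proper data we obtain estimates that are uniform in time. Together with Theorem \ref{thm1}, the case $\psi^+\equiv\infty$, $\psi^-\in C^{1,1}_{\rm loc}$ of the next statement recovers \cite[Theorem 3.1]{RS}.

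\begin{corollary}\label{cor1}
Let $\psi^-$ and $-\psi^+$ be independent of time and $1$-semiconvex, and let $u_0$ be locally Lipschitz and bounded above. Assume that $\{|u_0|\le R\}$ and $\{|\psi^\pm|\le R\}$ are compact subsets of $\R^m$ for all $R$. Then every solution is singularity resolving, and for every $\ell\in\R$
\begin{equation}\label{eq:unif}
|Du|+\min\{\sqrt t,1\}\big(|D^2u|+|\dot u|\big)\le C(u_0,\psi^\pm,\ell)\quad\text{a.e. in }\{u>\ell\}.
\end{equation}
For $t\ge\tau>0$, the constant can be chosen to depend only on $\sup u_0$, $\psi^\pm$, $\ell$ and $\tau$. If $u_0\in C^{1,1}_{\rm loc}$, the factor $\min\{\sqrt t,1\}$ can be omitted.
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item The case $\psi^-=\psi^+$ shows that the exponents in Theorem \ref{thm1} are optimal. Smooth obstacles give no more than $C^{1,1}$ in general, see \cite{RS}. The power $H^2$ in (iv) is needed even without obstacles \cite{CM}.
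\item In general $\underline u\ne\overline u$, see \cite{Mau} or Theorem \ref{thm3}.
\item The weight $\sqrt t$ in \cite[Theorem 3.1]{RS} has to be read as $\min\{\sqrt t,1\}$, because a concave obstacle is itself a stationary solution.
\end{enumerate}
\end{remark}

We turn to the shadow. Let $w^-\le w^+$ on $S$ and $w_0$ on $\R^m$ be bounded and uniformly continuous, with $w^-(0)\le w_0\le w^+(0)$ and
\begin{equation}\label{eq:assoc}
\{w_0>0\}=\{u_0>-\infty\},\qquad\{w^\pm>0\}=\{\psi^\pm>-\infty\}.
\end{equation}
Such functions can always be built from truncated distance functions. By \cite[Theorem 1]{Mer} there is a unique continuous $w$ with $w(0)=w_0$ and $w^-\le w\le w^+$ which is a viscosity subsolution of
\begin{equation}\label{eq:ls}
\dot w=|Dw|\dv\big(Dw/|Dw|\big)
\end{equation}
where $w>w^-$, and a supersolution where $w<w^+$. The set $\{w>0\}$ is the open level set flow with obstacles.

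\begin{theorem}\label{thm2}
For all data and every solution $u$,
\[
\{w>0\}=\Omega(\underline u)\subset\Omega(u)\subset\{w\ge0\}.
\]
\end{theorem}

In particular, $\Omega(\underline u)$ depends only on the three sets in \eqref{eq:assoc}, and not on how they are lifted. To decide when all solutions have this shadow, we measure the gap at height $\ell$ by
\[
d_T(\ell)=\min\Big\{1,\ \inf_f\dist\big(\{f\ge\ell\},\{f=-\infty\}\big)\Big\}.
\]
Here $f$ ranges over $u_0$ and the functions $\psi^\pm(t)$, $0\le t\le T$, and the distance to the empty set is $\infty$. The function $d_T$ is nondecreasing.

\begin{theorem}\label{thm3}
\begin{enumerate}[(i)]
\item If $\int_{-\infty}^0d_T(\ell)\,d\ell=\infty$ for all $T$, then $\Omega(u)=\{w>0\}$ for every solution $u$.
\item Let $d\colon(-\infty,0]\to(0,1]$ be any nondecreasing integrable function. Then there are data with $d_T\ge d$ for all $T$ which have a solution with $\Omega(u)\neq\{w>0\}$.
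\end{enumerate}
\end{theorem}

Our main tool is a maximum principle for pairs of points on two moving closed sets, see Section \ref{sec:two}. In Section \ref{sec:C1} it gives local bounds for the modulus of continuity and for the gradient. Section \ref{sec:C2} passes from Lipschitz bounds to optimal regularity. Approximate solutions are constructed in Section \ref{sec:ex}, and Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{sec:proofs}. Section \ref{sec:shadow} contains the proofs of Theorems \ref{thm2} and \ref{thm3} and returns to the problem in $\R^{n+1}$.

\section{Notation and a two-point maximum principle}\label{sec:two}

Points of $\R^N$ are written $X=(x,z)$ and $Y=(y,z')$. The symbol $D$ denotes spatial derivatives. For a linear hyperplane $P$, we write $\tr_P$ for the trace over $P$ and $\Pi_P$ for the orthogonal projection onto $P$. For a function $f$ on $\R^m$ or on $S$ we put
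\[
K^-(f)=\{z\le f\},\qquad K^+(f)=\{z\ge f\},\qquad Z(f)=\{f=-\infty\}\times\R .
\]
These are subsets of $\R^N$ or of $\R^N\times[0,\infty)$, and the factor $\R$ in a cylinder always stands for the variable $z$. Time slices of a set $K$ are denoted by $K_t$.

The following is a local form of the set-theoretic subsolutions of T.~Ilmanen \cite{Ilm} and B.~White \cite{Wh}.

\begin{definition}
Let $K,O\subset\R^N\times[0,\infty)$ be closed. We call $K$ a \emph{subflow off $O$} if the following holds. Whenever $\phi$ is smooth and $\phi|_K$ has a local maximum at a point of $K\setminus O$ with $t>0$, then at that point
\begin{equation}\label{eq:sub}
\dot\phi\ge\tr_PD^2\phi\quad\text{for some hyperplane }P\perp D\phi .
\end{equation}
\end{definition}

It suffices to check strict maxima, since we may subtract the fourth power of the distance to the point. As the set of hyperplanes is compact, \eqref{eq:sub} passes to limits of points. Recall also that $U$ is a viscosity subsolution of \eqref{eq:ls} if, at each local maximum of $U-\phi$, we have $\dot\phi\le\tr_PD^2\phi$ for some hyperplane $P\perp D\phi$.

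\begin{lemma}\label{lem:sub}
Let $u$ be a solution, let $w$ be as in Theorem \ref{thm2}, and let $c\in\R$.
\begin{enumerate}[(i)]
\item If $U$ is a continuous subsolution of \eqref{eq:ls} in an open set $V\subset\R^N\times(0,\infty)$, then $\{U\ge0\}$ has the subflow property in $V$.
\item $K^\pm(u)$ is a subflow off $K^\pm(\psi^\pm)$.
\item $Z(u)$ is a subflow off $Z(\psi^+)$.
\item $\{w\ge c\}\times\R$ is a subflow off $\{w^-\ge c\}\times\R$, and $\{w\le c\}\times\R$ is a subflow off $\{w^+\le c\}\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let the restriction of $\phi$ to the set have a strict local maximum at a point $p$ at which \eqref{eq:sub} is required.

(i) Let $p_k$ maximise $\phi-\frac1ke^{-kU}$ on a small closed ball about $p$, with maximal value $c_k$. Since $c_k\ge\phi(p)-\frac1k$, each limit point of $(p_k)$ satisfies $U\ge0$ and $\phi\ge\phi(p)$. Thus $p_k\to p$. At $p_k$, the function $U$ is touched from above by $-\frac1k\log(k(\phi-c_k))$. This is a function of $\phi$ with negative derivative, so \eqref{eq:sub} holds at $p_k$, and hence at $p$.

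(ii) By reflection it suffices to consider $K^-(u)$. At interior points \eqref{eq:sub} is trivial. Otherwise $u=z$ at $p$, so $u$ is finite and greater than $\psi^-$ nearby. By (i) it is enough to show that $U=u-z$ is a subsolution of \eqref{eq:ls} near $p$. At a local maximum of $U-\chi$, with $\chi$ smooth, we have $\chi_z=-1$. The level set of $\chi$ through this point is therefore the graph of a smooth function $f(x,t)$, and $u-f$ has a local maximum. Hence $\dot\chi-\tr_PD^2\chi=\LL f\le0$ for $P=(D\chi)^\perp$.

(iii) The sets $K^+(u+k)$ decrease to $Z(u)$. As $\psi^+$ is bounded below near $p$, a fixed small closed ball about $p$ misses $K^+(\psi^++k)$ for large $k$. The maximum points of $\phi$ on the part of $K^+(u+k)$ in this ball converge to $p$, and (ii) applies to them.

(iv) Consider the first set; the second is analogous. Near $p$ we have $w>w^-$. There $U(x,z,t)=w(x,t)-c$ is a subsolution in $\R^N$: a test function $\chi$ has $\chi_z=0$ and $\chi_{zz}\ge0$, so we may add $e_N$ to the hyperplane of $\R^m$ provided by $w$. Now use (i).
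\end{proof}

Let $K,K'$ be subflows off $O,O'$ and let $0\le t_0<T$. We set
\[
E=\{(X,Y,t)\colon X\in K_t,\ Y\in K'_t,\ t_0\le t\le T\}.
\]
A point of $E$ is \emph{free} if $t>t_0$, $X\notin O_t$ and $Y\notin O'_t$. We write $D^2\phi[\xi,\xi']$ for the second derivative of $s\mapsto\phi(X+s\xi,Y+s\xi',t)$ at $s=0$.

\begin{remark}\label{rem:free}
Let $K=K^-(u)$ and $K'=K^+(\tilde u)$ for solutions with obstacles $\psi^\pm$ and $\tilde\psi^\pm$. Since $\tilde u\ge\tilde\psi^-$ and $u\le\psi^+$, a point that is not free satisfies $X\in K^-(f)$ and $Y\in K^+(\tilde f)$, where $(f,\tilde f)$ is one of the pairs
\[
(u(t_0),\tilde u(t_0)),\qquad(\psi^-(t),\tilde\psi^-(t)),\qquad(\psi^+(t),\tilde\psi^+(t)).
\]
A lower obstacle is thus never compared with an upper one. This is why the obstacles may touch.
\end{remark}

\begin{lemma}\label{lem:two}
Let $\phi(X,Y,t)$ be smooth near a point $p$. Assume one of the following.
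\begin{enumerate}[(a)]
\item The point $p\in E$ is free, and $\phi|_E$ has a local maximum at $p$.
\item There are translates $E_k=E+(a_k,a_k,0)$ and a neighbourhood $\mathcal N$ of $p$ such that $\dist(p,E_k)\to0$, $\limsup_k\sup_{E_k\cap\mathcal N}\phi\le\phi(p)$, and $E_k\cap\mathcal N$ consists of translates of free points.
\end{enumerate}
Then there are hyperplanes $P\perp D_X\phi(p)$ and $P'\perp D_Y\phi(p)$ such that
\begin{equation}\label{eq:two}
\dot\phi\ge\sum_{i=1}^mD^2\phi[\xi_i,\xi_i']\quad\text{at }p
\end{equation}
for all orthonormal bases $(\xi_i)$ of $P$ and $(\xi_i')$ of $P'$.
\end{lemma}

\begin{proof}
(a) We may assume that the maximum is strict. Then the functions
\[
\phi_j(X,t,Y,s)=\phi(X,Y,t)-j(t-s)^2-j(t-T)_+^3
\]
have local maxima on $K\times K'$ at points with $(X_j,Y_j,t_j)\to p$ and $s_j-t_j\to0$. Let $A_j$ be the Hessian of $\phi_j$ in all variables at such a point.

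We apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $K$ and $K'$. For each $\eps>0$ it gives symmetric matrices $M,M'$ with $\diag(M,M')\ge A_j-\eps A_j^2$ and the following property. The pair $((D_X\phi_j,\partial_t\phi_j),M)$ is a limit of space-time gradients and Hessians of quadratic polynomials, taken at local maximum points of their restrictions to $K$ which tend to $(X_j,t_j)$. The same holds for $((D_Y\phi_j,\partial_s\phi_j),M')$ and $K'$.

Thus $\partial_t\phi_j\ge\tr_PM$ and $\partial_s\phi_j\ge\tr_{P'}M'$ for some $P\perp D_X\phi$ and $P'\perp D_Y\phi$. Since $\partial_t\phi_j+\partial_s\phi_j\le\dot\phi$, adding gives \eqref{eq:two} at $(X_j,Y_j,t_j)$ up to an error $C_j\eps$. Let $\eps\to0$ and then $j\to\infty$.

(b) Maximise $q\mapsto\phi(q)-|q-p|^4$ on the part of $E_k$ in a small closed ball about $p$. The maximum points converge to $p$. Apply (a) at these points and pass to the limit.
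\end{proof}

The bases can always be chosen with $\xi_i=\xi_i'$ for $i<m$ and $\la\xi_m,\xi_m'\ra\ge0$. We call such bases \emph{adapted}. A first consequence is the usual avoidance principle, in the form we need.

\begin{lemma}\label{lem:avoid}
If $|X-Y|\ge\delta>0$ at all points of $E$ that are not free, then $|X-Y|\ge\delta$ on $E$.
\end{lemma}

\begin{proof}
Otherwise $\phi=-|X-Y|^4-\kappa t$ has $\sup_E\phi>-\delta^4$ for some $\kappa>0$. Translate a maximising sequence so that $X_k=0$. A subsequence converges to a point $p$ as in Lemma \ref{lem:two}(b). If $X=Y$ at $p$, then $D^2\phi=0$. If not, then $P=P'$, and we take $\xi_i=\xi_i'$ for all $i$. In both cases \eqref{eq:two} reads $-\kappa\ge0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:ball}
Let $u$ be a solution and $0\le 2N(T-t_0)\le r^2$. If $u(t_0)\le a$ on $\overline B_r(x_0)$ and $\psi^-\le a$ on $\overline B_r(x_0)\times[t_0,T]$, then $u(x_0,T)\le a+r$.
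\end{corollary}

\begin{proof}
Let $X_0=(x_0,z_0)$ with $z_0>a+r$. By Lemma \ref{lem:sub}(i), the shrinking ball $K'=\{|X-X_0|^2+2N(t-t_0)\le r^2\}$ is a subflow off $\emptyset$. Lemma \ref{lem:avoid} shows that it misses $K^-(u)$ for $t_0\le t\le T$.
\end{proof}

\section{Modulus of continuity and $C^1$-estimates}\label{sec:C1}

For a continuous $f\colon\R^m\to\Rb$, a compact set $W\subset\R^N$ and $h>0$, let
\[
\gamma(f,W,h)=\min\big\{h,\ \dist\big(K^-(f)\cap W,\ K^+(f+h)\big)\big\}.
\]
This quantity is an inverse modulus of continuity. On the one hand,
\begin{equation}\label{eq:g1}
(x,z)\in W,\quad f(x)\ge z,\quad|x-y|<\gamma(f,W,h)\quad\Longrightarrow\quad f(y)>z-h .
\end{equation}
On the other hand, let $W\subset\overline B_R\times[-R,R]$, let $\hat f$ be the truncation of $f$ at $\pm(R+1)$, and let $0<2\delta\le h\le1$. Then
\begin{equation}\label{eq:g2}
\sup_{x,y\in B_{R+1},\,|x-y|<\delta}|\hat f(x)-\hat f(y)|\le\tfrac h2\quad\Longrightarrow\quad\gamma(f,W,h)\ge\delta ,
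\end{equation}
because a pair $X,Y$ at distance less than $\delta$ would satisfy $\hat f(y)<z-\frac h2\le\hat f(x)-\frac h2$. Hence local equicontinuity of a family is equivalent to uniform positive lower bounds for $\gamma$. Likewise, local $C^{0,\alpha}$-bounds are equivalent to bounds $\gamma\ge c(W)h^{1/\alpha}$ for small $h$.

The next estimate is modelled on Ilmanen's localised avoidance principle, see \cite{CCMS}, and on the method of N.~Korevaar \cite{Kor}. Related inequalities for the distance between smooth flows appear in \cite{CM2}.

\begin{proposition}\label{prop:weight}
Let $u$ be a solution, $W\subset\R^N$ compact, $0\le t_0<T$, $\theta\in(0,1]$ and $\kappa,h>0$. Let $\eta(X,t)$ be smooth and put
\[
G=\{(X,t)\in K^-(u)\colon X\in W,\ t_0\le t\le T,\ \eta(X,t)>0\}.
\]
Assume that at all points of $G$ we have $X\notin\partial W$, $\eta\le1$, $|D\eta|\le\kappa$ and
\begin{equation}\label{eq:eta}
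\dot\eta<\tr_{\nu^\perp}D^2\eta\quad\text{for all unit vectors $\nu$ with }|\la\nu,e_N\ra|\le\theta .
\end{equation}
Let $\eps\le\frac\theta8\min\{h,1/\kappa\}$ satisfy $\eps\le\gamma(\psi^\pm(t),W,h)$ for $t_0\le t\le T$. If $G_{t_0}\ne\emptyset$, assume also $\eps\le\gamma(u(t_0),W,h)$. Then
\[
\dist\big(X,K^+(u(t)+2h)\big)\ge\eps\,\eta(X,t)^2\quad\text{for all }(X,t)\in G .
\]
\end{proposition}

\begin{proof}
Let $\eps'$ be the infimum of
\[
\frac{|X-Y|}{s\,\eta(X,t)^2}\qquad\text{over }(X,t)\in G,\quad s\in(0,1],\quad Y\in K^+\big(u(t)+(1+s)h\big),
\]
and suppose that $\eps'<\eps$. Since $u$ is continuous, the compact set $\overline G$ is disjoint from the closed set $K^+(u+h)$. So the numerator is bounded away from zero, and along a minimising sequence so is $s\eta^2$. The infimum is therefore positive and is attained at some $(X,Y,t,s)$.

Fix this $s$. Put $\rho=\eps's\eta^2$, $K=K^-(u)$ and $K'=K^+(u+(1+s)h)$. The function $\phi=\rho(X,t)-|X-Y|$ has a local maximum on $E$ at our point, and there $|X-Y|=\rho<\eps$. By Remark \ref{rem:free} and the assumptions on $\eps$, the point is free. With $e=(Y-X)/|Y-X|$, Lemma \ref{lem:two} applies with
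\[
P=(e+D\rho)^\perp,\qquad P'=e^\perp .
\]

We first show that $P$ is almost vertical. Moving $Y$ upwards gives $\la e,e_N\ra\ge0$. Replacing $(Y,s)$ by $(Y-\sigma he_N,s-\sigma)$ for small $\sigma>0$ gives $h\la e,e_N\ra\le\eps'\eta^2$. Thus $|\la e,e_N\ra|\le\theta/8$. Also $|D\rho|\le2\eps\kappa\le\theta/4$. The unit normal of $P$ therefore has vertical component at most $\theta/2$ in modulus. By \eqref{eq:eta},
\begin{equation}\label{eq:up}
\dot\rho-\tr_PD^2\rho=2\eps's\eta\,(\dot\eta-\tr_PD^2\eta)-\frac{|\Pi_PD\rho|^2}{2\rho}<-\frac{|\Pi_PD\rho|^2}{2\rho}.
\end{equation}

Now take adapted bases. Then $\xi_m=a\xi_m'+be$ with $a\ge0$ and $a^2+b^2=1$. As $\xi_m\in P$, we have $b=-\la\xi_m,D\rho\ra$. Hence $(1-a)^2\le b^4\le\frac1{16}|\Pi_PD\rho|^2$. Since $D^2\phi[\xi,\xi']=D^2\rho(\xi,\xi)-\rho^{-1}|\Pi_{P'}(\xi-\xi')|^2$, inequality \eqref{eq:two} gives
\[
\dot\rho-\tr_PD^2\rho\ge-\frac{(1-a)^2}\rho\ge-\frac{|\Pi_PD\rho|^2}{16\rho}.
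\]
This contradicts \eqref{eq:up}.
\end{proof}

We use two weights. The first is that of K.~Ecker and G.~Huisken \cite{EH}.

\begin{corollary}\label{cor:prop}
Let $W=\overline B_R(X_0)\subset\R^N$, $h\le R$ and $0<8N(T-t_0)\le R^2$. Let $\gamma_0$ be the infimum of $\gamma(f,W,h)$ over $f=u(t_0)$ and $f=\psi^\pm(t)$, $t_0\le t\le T$. Then
\[
\gamma\big(u(T),\overline B_{R/2}(X_0),2h\big)\ge\gamma_0/64 .
\]
\end{corollary}

\begin{proof}
Take $\eta=1-R^{-2}(|X-X_0|^2+2N(t-t_0))$, $\theta=1$, $\kappa=2/R$ and $\eps=\gamma_0/16$. Condition \eqref{eq:eta} holds because $N>m$, and $\eta\ge\frac12$ on $\overline B_{R/2}(X_0)$ at time $T$.
\end{proof}

The second is a parabolic form of Korevaar's weight, compare \cite{ES}. It requires no information at the initial time.

\begin{corollary}\label{cor:int}
Let $u\le c$ on $Q_r(x_0,T)\subset S$ and $h\le r\le H$. Put
\[
W=\overline B_r(x_0)\times[c-4H,c+H],\qquad W'=\overline B_{r/2}(x_0)\times[c-H,c+H],
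\]
and let $\gamma_0$ be the infimum of $\gamma(\psi^\pm(t),W,h)$ over $T-r^2\le t\le T$. Then
\[
\gamma(u(T),W',2h)\ge\exp\big(-C(n)H^2/r^2\big)\,\gamma_0 .
\]
\end{corollary}

\begin{proof}
Assume $x_0=0$ and $c=0$. Let $t_0=T-r^2$ and
\[
q=\frac z{4H}+\frac{t-t_0-|x|^2}{r^2},\qquad\eta=e^{-\lambda}(e^{\lambda q}-1),\qquad\lambda=\frac{128NH^2}{r^2},\qquad\theta=\frac r{24H}.
\]
On $G$ we have $z\le0$ and $0<q\le1$. This forces $t>t_0$, $|x|<r$ and $z>-4H$. Also $|Dq|\le3/r$ there, so we may take $\kappa=3\lambda/r$. If $P=\nu^\perp$ and $|\la\nu,e_N\ra|\le\theta$, then
\[
|\Pi_PDq|\ge\la Dq,\Pi_Pe_N\ra\ge\frac1{4H}-\frac{3\theta}r=\frac1{8H}.
\]
Therefore
\[
\dot\eta-\tr_PD^2\eta\le\lambda e^{\lambda(q-1)}\Big(\frac{1+2m}{r^2}-\frac\lambda{64H^2}\Big)<0 .
\]
Proposition \ref{prop:weight} applies with $\eps=\theta\gamma_0/(24\lambda)$. On $W'$ at time $T$ we have $q\ge\frac12$, and so $\eta\ge e^{-\lambda}$. The claim follows.
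\end{proof}

\section{$C^{1,\alpha}$- and $C^{1,1}$-estimates}\label{sec:C2}

We follow the classical scheme for obstacle problems: a growth estimate at contact points is combined with interior estimates elsewhere. See \cite{Caf}, and \cite{Duq} for uniformly parabolic problems with two obstacles. To handle obstacles that touch and satisfy only one-sided bounds, we compare $u$ in each cylinder with a solution of the problem without obstacles. In this section $Q_r=Q_r(0,0)$.

\begin{proposition}\label{prop:reg}
Let $\alpha\in(0,1]$ and $L\ge1$. Let $u\in C^0(\overline Q_R)$ be real-valued and $L$-Lipschitz in $x$, and let $\Gamma^\pm\subset\overline Q_R$ be closed. Assume that, in the interior of $Q_R$ and in the viscosity sense, $\LL u\le0$ off $\Gamma^-$ and $\LL u\ge0$ off $\Gamma^+$. Assume that $u$ has a $\Lambda$-support in $\overline Q_R$ at each point of $\Gamma^-$, and that $-u$ has one at each point of $\Gamma^+$. Then there is an affine function $l_0(x)$ with
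\begin{equation}\label{eq:camp}
\sup_{Q_r}|u-l_0|\le C(n,L)\,(\Lambda+R^{-\alpha})\,r^{1+\alpha}\quad\text{for all }r\le R .
\end{equation}
If $\Gamma^\pm=\emptyset$, then $u$ is smooth in $Q_R$.
\end{proposition}

\begin{proof}
Put $\Lambda'=\Lambda+R^{-\alpha}$ and $\eps_r=5\Lambda r^{1+\alpha}$. Constants depend only on $n$ and $L$. Let
\[
\tilde a^{ij}(p)=\delta^{ij}-\zeta(p)\frac{p_ip_j}{1+|p|^2},
\]
where $0\le\zeta\le1$ is smooth, equals $1$ on $\overline B_L$ and is supported in $B_{L+1}$. The equation $\dot f=\tilde a^{ij}(Df)f_{ij}$ is uniformly parabolic. By standard theory \cite[Chapters X--XII]{Lie}, it has a solution $f_r\in C^0(\overline Q_r)\cap C^\infty(Q_r)$ which equals $u$ on the parabolic boundary of $Q_r$. For affine $l$, the function $f_r-l$ solves the linear equation with coefficients $\tilde a^{ij}(Df_r)$. So the Harnack inequality and the interior H\"older estimate of Krylov and Safonov \cite[Chapter VII]{Lie} apply to it.

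\smallskip
\emph{Step 1: $|u-f_r|\le\eps_r$ in $Q_r$.} Let $l$ be a support at $(x_1,t_1)\in\Gamma^-\cap\overline Q_r$. Then $u\ge l-\eps_r$ on $\overline Q_r\cap\{t\le t_1\}$. By the maximum principle,
\begin{equation}\label{eq:fl}
f_r\ge l-\eps_r\quad\text{on }\overline Q_r\cap\{t\le t_1\}.
\end{equation}
In particular $u-f_r\le\eps_r$ on $\Gamma^-\cap\overline Q_r$. If $u-f_r>\eps_r$ somewhere, then for small $\kappa>0$ the function $u-f_r-\kappa/|t|$ has an interior maximum off $\Gamma^-$. There $|Df_r|\le L$, so $\LL(f_r+\kappa/|t|)=\kappa/t^2>0$, which is impossible. The lower bound follows by reflection. If $\Gamma=\Gamma^-\cup\Gamma^+$ misses $Q_r$, the same argument gives $u=f_r$. This proves the last assertion of the proposition.

\smallskip
\emph{Step 2: $\osc_{Q_R}u\le C\Lambda'R^{1+\alpha}$.} On each time slice, the oscillation of $f_R$ is at most $\omega=2LR+2\eps_R$. The functions $\pm f_R-2\omega R^{-2}(|x|^2+2Nt)$ are strict subsolutions of the linear equation. At each time they are smaller on $\partial B_R$ than at $x=0$. Their maxima are therefore attained at $t=-R^2$. This gives $\osc_{Q_R}f_R\le C\omega$, and the claim follows from Step 1.

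\smallskip
\emph{Step 3.} Let $d=\sup\{r\le R\colon Q_r\cap\Gamma=\emptyset\}$, with $d=0$ if there is no such $r$. We claim that for some affine $l$
\begin{equation}\label{eq:grow}
M(r):=\sup_{Q_r}|u-l|\le C\Lambda'r^{1+\alpha}\quad\text{for }d\le r\le R,\ r>0 .
\end{equation}
Let $\sigma=\sigma(n,L)\le\frac14$ be as chosen below. If $d>\sigma R$, take $l$ constant and use Step 2. Otherwise pick $(x_1,t_1)\in\Gamma$ with $|x_1|\le d$ and $|t_1|\le d^2$. After reflection, this point lies in $\Gamma^-$. Let $l$ be its support. Then $|Dl|\le L$, so \eqref{eq:grow} holds for $r=R$.

For $d/\sigma\le r\le R$ consider $g=f_r-l+\eps_r$. By \eqref{eq:fl} and Step 1, $g\ge0$ for $t\le t_1$, and $g(x_1,t_1)\le2\eps_r$. Let $(x,t)\in Q_{r/2}$ and $t'=t-2\sigma^2r^2$. Then $t'\le t_1-\sigma^2r^2$. The Harnack inequality and the H\"older estimate give
\[
0\le g(x,t')\le C(\sigma)\eps_r,\qquad|g(x,t)-g(x,t')|\le C\sigma^\beta\sup_{Q_r}|g|
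\]
with $\beta=\beta(n,L)>0$. Fix $\sigma$ so that $C\sigma^\beta\le\frac18$. We obtain $M(r/2)\le\frac18M(r)+C\eps_r$. Thus $\mu(r)=r^{-1-\alpha}M(r)$ satisfies $\mu(r/2)\le\frac12\mu(r)+C\Lambda$. Iteration and the monotonicity of $M$ give \eqref{eq:grow}.

\smallskip
\emph{Step 4.} If $d=0$, take $l_0=l$. If $d>0$, then $u$ is a smooth solution of $\LL u=0$ in $Q_d$ with $|Du|\le L$. The interior H\"older estimate for the gradient \cite[Chapter XII]{Lie} bounds the scaled H\"older norm of $a^{ij}(Du)$ in $Q_{3d/4}$. Schauder estimates for $u-l$ then give
\[
d\,|Du-Dl|+d^2\big(|D^2u|+|\dot u|\big)\le CM(d)\le C\Lambda'd^{1+\alpha}\quad\text{in }Q_{d/2}.
\]
Let $l_0(x)=u(0,0)+\la Du(0,0),x\ra$. For $r\le d/2$, Taylor's formula gives $|u-l_0|\le C\Lambda'd^{\alpha-1}r^2$ in $Q_r$, which implies \eqref{eq:camp}. For $r\ge d/2$, combine \eqref{eq:grow} with $|l-l_0|\le C\Lambda'(d^{1+\alpha}+d^\alpha r)$ on $B_r$.
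\end{proof}

\section{Approximate solutions and compactness}\label{sec:ex}

\begin{lemma}\label{lem:smooth}
If the data are smooth, periodic in $x$, and bounded together with their derivatives, then a solution exists.
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and nondecreasing, and let it vanish exactly on $(-\infty,0]$. For $j\in\mathbb N$ consider the periodic problem
\[
\LL u=j\beta(\psi^--u)-j\beta(u-\psi^+),\qquad u(0)=u_0 .
\]
The right-hand side is nonincreasing in $u$, so classical solutions obey the comparison principle. Let $L$ bound $|\LL u_0|$ and the space-time Lipschitz constants of the data. We compare $u$ with $u_0\pm Lt$, with $u(x+y,t)\pm L|y|$ and with $u(x,t+s)\pm Ls$. This gives $|Du|,|\dot u|\le L$. Hence the problem has a smooth solution $u_j$ for all times \cite[Chapter XII]{Lie}, and a subsequence converges locally uniformly to some $u$.

Given $\delta>0$, the function $\psi^--\delta$ is a subsolution and $\psi^++\delta$ is a supersolution for large $j$. Thus $\psi^-\le u\le\psi^+$. Near a point where $u>\psi^-$, we have $\LL u_j\le0$ for large $j$, and so $\LL u\le0$ in the viscosity sense. The other inequality follows in the same way.
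\end{proof}

\begin{lemma}\label{lem:cpt}
Let $u_k$ be solutions whose data converge locally uniformly, as $\Rb$-valued functions. Then a subsequence converges locally uniformly to a solution for the limiting data.
\end{lemma}

\begin{proof}
We apply Corollary \ref{cor:prop} with $t_0=0$ and large $R$. By \eqref{eq:g1} and \eqref{eq:g2}, the $u_k$ are equicontinuous in $x$, uniformly on compact subsets of $S$.

Suppose that they are not equicontinuous in $(x,t)$. After passing to a subsequence and possibly reflecting, we find $a\in\R$, $h>0$ and points $(x_k,s_k)$, $(y_k,t_k)$ with a common limit such that
\[
s_k\le t_k,\qquad u_k(x_k,s_k)\le a,\qquad u_k(y_k,t_k)\ge a+4h .
\]
For some $r\in(0,h]$ and all large $k$, we have $\psi_k^-(s_k)\le u_k(s_k)\le a+h$ on $\overline B_r(y_k)$. As the obstacles are equicontinuous, $\psi_k^-\le a+2h$ on $\overline B_r(y_k)\times[s_k,t_k]$ for large $k$. Corollary \ref{cor:ball} gives $u_k(y_k,t_k)\le a+3h$, a contradiction.

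By the Arzel\`a--Ascoli theorem, a subsequence converges. Near points where the limit is finite, the convergence is uniform in the usual sense. So \eqref{eq:main} passes to the limit.
\end{proof}

\section{Proofs of existence and regularity}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Existence.} Truncate the data at $\pm k$ and multiply them by a nonnegative cut-off function that equals $1$ on $B_k\times[0,k]$. Approximate the results within $1/k$ by smooth compactly supported functions, and continue these periodically in $x$ with a large period. Finally add $\pm2/k$ to the obstacles, which restores the ordering. The new data converge locally uniformly to the given ones. Lemmas \ref{lem:smooth} and \ref{lem:cpt} yield a solution.

\smallskip
\emph{Extremal solutions.} For a continuous $f\colon\R^m\to\Rb$ let
\begin{equation}\label{eq:erode}
f^k(x)=\min_{|y-x|\le1/k}f(y)-\tfrac1k .
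\end{equation}
Then $\dist(K^-(f^k),K^+(f))\ge1/k$. Applying \eqref{eq:erode} to $u_0$ and to each $\psi^\pm(t)$ gives data that converge locally uniformly to the given ones. Let $u^k$ be a solution for these data. By Lemma \ref{lem:cpt}, a subsequence converges to a solution $\underline u$ for the given data. If $u$ is any such solution, Remark \ref{rem:free} and Lemma \ref{lem:avoid} show that $K^-(u^k)$ and $K^+(u)$ are disjoint. Hence $u^k\le u$ and $\underline u\le u$. Reflection gives $\overline u$.

\smallskip
\emph{(ii)} Near a point of $\mathcal D$ the solution is bounded. So the claim follows from Corollary \ref{cor:int}, together with \eqref{eq:g1} and \eqref{eq:g2}. Near $t=0$ we use Corollary \ref{cor:prop} instead.

\smallskip
\emph{(iv)} Let $W,W'$ be as in Corollary \ref{cor:int} with $T=t_0$. Let $h\le r/2$ and $f=\psi^\pm(t)$, where $t_0-r^2\le t\le t_0$. Suppose that $X\in K^-(f)\cap W$, $Y\in K^+(f+h)$ and $|X-Y|<h$. Then the truncation $\hat f$ at $c\pm5H$ satisfies $\hat f(x)\ge z$ and $\hat f(y)\le z'-h$. Hence $h\le(1+L)|X-Y|$, and so $\gamma_0\ge h/(1+L)$. Since $(x,u(x,t_0))\in W'$ for $x$ near $x_0$, the claim follows from Corollary \ref{cor:int} and \eqref{eq:g1}.

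\smallskip
\emph{(i)} Let $\psi^-<u<\psi^+$ in a neighbourhood $V$ of a point. Choose a continuous $\zeta\colon S\to\Rb$ which is $-\infty$ near the point and $+\infty$ outside $V$. Then $u$ is also a solution for the obstacles $\min\{\psi^-,\zeta\}$ and $\max\{\psi^+,-\zeta\}$. By (iv) it is Lipschitz in $x$ near the point, and by Proposition \ref{prop:reg} it is smooth there.

\smallskip
\emph{(iii)} The supports of a locally bounded $\alpha$-semiconvex function have locally bounded slopes. Such a function is therefore locally Lipschitz in $x$. By (ii), so is $u$. Let $\Gamma^\pm=\{u=\psi^\pm\}$. At a point of $\Gamma^-$, a support of $\psi^-$ is a support of $u$, and similarly on $\Gamma^+$. Thus \eqref{eq:camp} holds about every point of $\mathcal D$, with locally uniform constants.

In particular $Du=Dl_0$ at the centre, and $u$ is H\"older continuous in time with exponent $\frac{1+\alpha}2$. Now let $t'\le t$ and $r=|x-x'|+\sqrt{t-t'}$ be small. Since $Q_r(x',t')\subset Q_{2r}(x,t)$, the affine functions at the two centres differ by at most $Cr^{1+\alpha}$ on $B_r(x')$. Hence $|Du(x,t)-Du(x',t')|\le Cr^\alpha$.

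If $u_0\in C^{1,\alpha}_{\rm loc}$, extend $u$ by $u_0$ to negative times and add $\{t\le0\}$ to both sets $\Gamma^\pm$. At the added points, the tangent planes of $u_0$ are supports. At the other points, the support inequality at time $0$ implies the one at negative times. So Proposition \ref{prop:reg} applies up to $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $c=\sup u_0$. Lemma \ref{lem:avoid}, applied to $K^-(u)$ and the half-spaces $\{z\ge c'\}$ with $c'>c$, gives $u\le c$. Since $\psi^-\le u_0\to-\infty$ as $|x|\to\infty$, Corollary \ref{cor:ball} with $r^2=2NT$ shows that $\{u\ge\ell,\ t\le T\}$ is compact.

All truncations of the data are globally Lipschitz. We use Corollary \ref{cor:prop} with $R^2=8N$ for $t\le1$, and Theorem \ref{thm1}(iv) for $t\ge1$. This gives $|Du|\le L$ in $\{u>\ell-2\}$, for some $L\ge1$ that is independent of time.

Let $u(x_0,t_0)>\ell$, $\rho=1/(4L)$ and $R\le\min\{\sqrt{t_0}/2,\ \rho/\sqrt{2N}\}$. We claim that $u>\ell-1$ on $\overline Q_R(x_0,t_0)$. If this failed at some time $t$, the gradient bound would give $\psi^-\le u(t)\le\ell-\frac12$ on $\overline B_\rho(x_0)$. Corollary \ref{cor:ball} would then give $u(x_0,t_0)<\ell$.

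The contact points in this cylinder thus lie over the compact sets $\{\ell-1\le\psi^\pm\le c\}$. On these sets the obstacles have supports with uniform $\Lambda$ in balls of uniform size. So Proposition \ref{prop:reg} applies with $R$ comparable to $\min\{\sqrt{t_0},1\}$, and \eqref{eq:unif} follows.

For $t_0\ge\tau$, the gradient bound is needed only for $t\ge\tau/2$. There Theorem \ref{thm1}(iv) provides it in terms of $c$, $\psi^\pm$, $\ell$ and $\tau$. If $u_0\in C^{1,1}_{\rm loc}$, the extension to negative times removes the restriction $R\le\sqrt{t_0}/2$.
\end{proof}

\section{Geometric interpretation: the shadow and the level set flow}\label{sec:shadow}

In this section we use Section \ref{sec:two} with $t_0=0$ and with the subflows listed in Lemma \ref{lem:sub}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $c>0$. First take $K=\{w\ge c\}\times\R$ and $K'=Z(u)$. Since $w\le w^+$ and $u\ge\psi^-$, \eqref{eq:assoc} shows the following. At a point that is not free, one of the functions $w_0$, $w^-(t)$, $w^+(t)$ is at least $c$ at $x$ and at most $0$ at $y$. By uniform continuity, $|x-y|\ge\delta(c)>0$. Lemma \ref{lem:avoid} gives $K\cap K'=\emptyset$. As $c$ is arbitrary, $\{w>0\}\subset\Omega(u)$.

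Next take $K=K^-(u)$ and $K'=\{w\le-c\}\times\R$. At a point that is not free, one of the same three functions is positive at $x$ and at most $-c$ at $y$. Again $K\cap K'=\emptyset$, and so $\Omega(u)\subset\{w\ge0\}$.

Finally take $K=K^-(u^k)$, with $u^k$ from the construction of $\underline u$, and $K'=\{w\le0\}\times\R$. At a point that is not free, one of the functions $f=u_0,\psi^\pm(t)$ satisfies $f^k(x)>-\infty$ and $f(y)=-\infty$. By \eqref{eq:erode}, $|x-y|>1/k$. Lemma \ref{lem:avoid} shows that $u^k=-\infty$ on $\{w\le0\}$. The same then holds for $\underline u$.
\end{proof}

For Theorem \ref{thm3} we need a supersolution of curve shortening flow whose tip stays arbitrarily deep in a cusp of infinite area. We use a grim reaper of variable width. Curve shortening flow also serves as a barrier for two-point functions in \cite{AC}.

\begin{lemma}\label{lem:reaper}
Let $d\colon(-\infty,0]\to(0,1]$ be nondecreasing with $\int_{-\infty}^0d=\infty$, and let $T>0$ and $\ell\in\R$. Then there is a function $F(s,t)$ on $[0,\infty)\times\R$ with the following properties.
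\begin{enumerate}[(i)]
\item $F(|x|,t)$ is smooth, $F(0,T)=\ell$, $F_{ss}(0,t)>0$, and $F_s>0$ for $s>0$.
\item $\dot F>F_{ss}/(1+F_s^2)$.
\item If $F(s,t)\le z\le0$, then $s\le\frac\pi4d(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
\tilde g(z)=z_++d(-\infty)+\sum_{j\ge0}\big(d(-2^j)-d(-2^{j+1})\big)(1+2^{-j}z)_+
\]
is convex and nondecreasing. Summing over the $j$ with $2^j>|z|$ gives $\tilde g(z)\le d(z)$ for $z\le0$. Summing over those with $2^j\ge2|z|$ gives $\tilde g(z)\ge\frac12d(4z)$ for $z\le-1$. We mollify $\tilde g/2$ with a kernel supported in $[0,1]$. This gives a smooth, positive, nondecreasing convex function $g$ with
\[
2g\le d\ \text{ on }(-\infty,0],\qquad\int_{-\infty}^0g=\infty,\qquad g(z)\to\infty\ \text{ as }z\to\infty .
\]
Because the integral diverges, $\int_{b(t)}^\ell g=2(T-t)$ defines $b(t)\in\R$ for all $t$, and $\dot b=2/g(b)$. Put $\vartheta(z,t)=\int_{b(t)}^z1/g$. We define $z=F(s,t)$ by
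\[
\vartheta(z,t)+\log\cos\frac s{g(z)}=0,\qquad s<\frac\pi2g(z).
\]
On the admissible interval of $z$, the left-hand side has positive derivative, tends to $-\infty$ at the left end, and is positive for large $z$. So $F$ is well defined, and (iii) holds. The implicit function theorem gives (i), with $F(0,t)=b(t)$ and $F_{ss}(0,t)=1/g(b)$. As $\dot b=2/g(b)$, we also obtain (ii) at $s=0$.

For $s>0$, the inverse of $F(\cdot,t)$ is $\sigma(z,t)=g(z)\chi(\vartheta)$, $z>b(t)$, where $\chi(\vartheta)=\arccos e^{-\vartheta}$. Here $\chi'>0$ and $\chi''=-(1+\chi'^2)\chi'$. Using $g(z)\ge g(b)$ and $g',g''\ge0$, we find
\[
\dot\sigma=-\frac{2g\chi'}{g(b)^2}\le-\frac{2\chi'}g,\qquad\sigma_z=g'\chi+\chi'\ge\chi',\qquad\sigma_{zz}=g''\chi+\frac{g'\chi'+\chi''}g\ge\frac{\chi''}g .
\]
Hence $\sigma_{zz}/(1+\sigma_z^2)\ge-\chi'/g>\dot\sigma$. Dividing by $-\sigma_z$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
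Fix $T>0$ and take $K=K^-(u)$ and $K'=Z(\underline u)$. At a point that is not free, one of the functions $f=u_0,\psi^\pm(t)$ satisfies $f(x)\ge z$ and $f(y)=-\infty$. Thus
\begin{equation}\label{eq:free}
\text{all points of $E$ with }|x-y|<d_T(z)\text{ are free.}
\end{equation}
Note that $d_T>0$, since it is monotone and not integrable. As $K'$ is a cylinder, we may take $z'=z$ in the maximising sequences below.

\smallskip
\emph{Step 1: large heights.} Let $\delta=d_T(0)$, $\kappa=\delta^4/(2T)$ and $\phi=-|x-y|^4-\kappa t$. The supremum $\mu(c)$ of $\phi$ over $E\cap\{z\ge c\}$ is nonincreasing in $c$. Suppose that its limit $\mu(\infty)$ exceeds $-\delta^4$. Choose points of $E$ with $z_k\to\infty$ and $\phi\to\mu(\infty)$, and translate them so that $X_k=0$. By \eqref{eq:free}, Lemma \ref{lem:two}(b) applies at a limit point. As in the proof of Lemma \ref{lem:avoid}, it gives the contradiction $-\kappa\ge0$.

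Hence $\mu(c)<-\frac34\delta^4$ for some $c$, and then $|x-y|>\delta/2$ on $E\cap\{z\ge c\}$. A vertical translation does not affect the hypothesis of the theorem. Keeping the number $\delta$, we may therefore assume that $c=0$.

\smallskip
\emph{Step 2: the barrier.} Let $\ell\in\R$, and let $F$ be given by Lemma \ref{lem:reaper} for $d=\min\{d_T,\delta/2\}$. We claim that
\[
\phi:=z-F(|x-y|,t)\le0\quad\text{on }E'=E\cap\{|x-y|<\delta/2\}.
\]
Suppose not. At points of $E'$ with $\phi>0$ we have $\min_{[0,T]}F(0,\cdot)\le z\le0$ and $|x-y|\le\frac\pi4d(z)$. So these points are free, and they stay away from $|x-y|=\delta/2$. Translate a maximising sequence horizontally so that $y_k=0$. Then Lemma \ref{lem:two}(b) applies at a limit point.

If $x\ne y$ there, let $e=(x-y)/|x-y|$. Then $P=(-F_se,1)^\perp$ and $P'=(e,0)^\perp$. For $i<m$ take $\xi_i=\xi_i'$ horizontal and orthogonal to $e$. Let $\xi_m=(e,F_s)/\sqrt{1+F_s^2}$ and $\xi_m'=e_N$. Now \eqref{eq:two} gives $\dot F\le F_{ss}/(1+F_s^2)$.

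If $x=y$, then $P$ is horizontal. For adapted bases, the horizontal part of $\xi_m'$ is $a\xi_m$ with $0\le a\le1$. So \eqref{eq:two} gives $\dot F\le(1-a)^2F_{ss}\le F_{ss}$ at $s=0$.

Both cases contradict Lemma \ref{lem:reaper}(ii), which proves the claim. Taking $x=y$ and $t=T$, we find $u(y,T)\le\ell$ whenever $\underline u(y,T)=-\infty$. As $\ell$ and $T$ are arbitrary, $\Omega(u)\subset\Omega(\underline u)$. Theorem \ref{thm2} completes the proof.
\end{proof}

For the converse we show that a cusp of finite area can retract from infinity. This extends Maurer's example of two adjacent grim reapers \cite{Mau}. See also \cite{ST} for curve shortening flow with $L^1$ initial data.

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Extend $d$ by $d(0)$ to positive arguments, and let $\hat d(\ell)=e^\ell+\int_\ell^{\ell+1}d$ for $\ell\le0$. This function is continuous, strictly increasing and integrable, and $\hat d\ge d$. Put $a=\hat d(0)>1$. The inverse $f\colon[0,a]\to[-\infty,0]$ of $\hat d$ is continuous and integrable. We take
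\[
u_0(x)=f\big(\dist(x^1,2a\mathbb Z)\big),\qquad\psi^\pm\equiv\pm\infty .
\]
Then $d_T\ge d$. The function $w=\dist(x^1,2a\mathbb Z)$ is a stationary solution of \eqref{eq:ls}, and \eqref{eq:assoc} holds with $w^\pm=\pm2a$. So $\{w>0\}$ does not meet $\{x^1=0\}$.

Let $u_k(x^1,t)\le0$ be the periodic solution of $\dot u=(\arctan u')'$ with initial value $\max\{u_0,-k\}$. It is smooth for $t>0$. By Lemma \ref{lem:cpt}, a subsequence converges to a solution $u$. Suppose that $u(0,t)=-\infty$ for $0\le t\le1$.

Below, integrals and measures are taken over one period. Since $\int u_k$ is constant in time, $\int|u_k|\le I:=\int|u_0|$. For $\lambda>I$, the set $\{u_k(t)\le-\lambda\}$ therefore has measure less than $1$. Choose a smooth convex $\Phi$ with $\Phi''\le1$, $\Phi=0$ on $[-\lambda,\infty)$ and $\Phi'=-1$ on $(-\infty,-\lambda-2]$. For large $k$ and all $t\le1$, the periodic function $\Phi'(u_k(t))$ takes both values $0$ and $-1$. Its total variation is thus at least $2$. Using $p\arctan p\ge\frac\pi2|p|-1$, we obtain
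\[
\frac d{dt}\int\Phi(u_k)=-\int\Phi''(u_k)\,u_k'\arctan u_k'\le-\pi+1 .
\]
Hence $\pi-1\le\int(-u_0-\lambda)_+$. This is false for large $\lambda$. So $\Omega(u)$ meets $\{x^1=0\}$.
\end{proof}

We can now solve the problem from the introduction for arbitrary open sets.

\begin{corollary}
Let $\Omega_0,\PP^\pm\subset\R^{n+1}$ be open, with $\PP^-\subset\Omega_0$ and $\PP^+\cap\Omega_0=\emptyset$. Then there are smooth time-independent data $\psi^-\le u_0\le\psi^+<0$, finite exactly on $\PP^-$, $\Omega_0$ and $\R^{n+1}\setminus\overline{\PP^+}$ respectively, with the following property. Solutions exist, each of them is singularity resolving and of class $C^{1,1;0,1}_{\rm loc}$, and each has the open level set flow with obstacles as its shadow. In particular, the boundaries $\Sigma_t=\partial\Omega_t$ of the time slices of the shadow never meet $\PP^-\cup\PP^+$.
\end{corollary}

\begin{proof}
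Choose smooth, nonnegative, globally Lipschitz functions $f_1,f_2,f_3$ that tend to zero at infinity and are positive exactly on the three sets. Put
\[
w^-=f_1,\quad w_0=f_1+f_2,\quad w^+=f_1+f_2+f_3,\qquad u_0=-\frac1{w_0},\quad\psi^\pm=-\frac1{w^\pm}.
\]
Theorem \ref{thm1} and Corollary \ref{cor1} apply to these data. The Lipschitz bound gives $d_T(\ell)\ge\min\{1,c/|\ell|\}$ for $\ell<0$, with some $c>0$. So Theorem \ref{thm3}(i) applies as well.
\end{proof}

\end{document}
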